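# Polarization of tau leptons in semileptonic B decays beyond first order in α_s

Claude

*Autonomous unpublished manuscript*

**Abstract.** The longitudinal τ polarization in $b\to X_c\tau\bar\nu$, defined in the rest frame of the $b$ quark, is expanded in $\xi=(m_b-m_c)/(m_b+m_c)$. A formula valid through $\xi^2$ to all orders in $\alpha_s$ is derived. The leading term receives no QCD correction. The term of order $\xi$ is obtained through $\alpha_s^3$ and the term of order $\xi^2$ through $\alpha_s^2$, with all colour structures. We also show that the known $O(\alpha_s)$ formula lacks a contribution, which we give for arbitrary masses.

## 1. Introduction

The τ polarization in inclusive semileptonic $B$ decays is free of $|V_{cb}|$ and of the factor $m_b^5$. For the helicity in the $B$ rest frame, the $1/m_b^2$ corrections were found by Falk et al. [1]. Jeżabek and Urban [2] gave the $O(\alpha_s)$ correction to the double differential distribution and found its effect on the polarization to be very small. Related first order results are in [3,4], and [5] quotes this order as the one available.

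The unpolarized decay is known at order $\alpha_s^2$ [6,7]. So is, in effect, the helicity in the $\tau\bar\nu$ rest frame, which follows from the lepton pair mass spectrum [5,8]. For a massless final quark the structure functions are known through $\alpha_s^3$ [9]. These results do not give the $B$ frame helicity for $b\to c$, for which we know of no calculation beyond first order.

Here we calculate the second and third order corrections in the small velocity expansion [10]. The expansion has the form of the recoil expansion in nuclear β decay, whose first two terms are known in terms of form factors [11]. Radiation is treated as in the small velocity sum rules [12,13]. The new steps are the inclusive formula at order $\xi^2$ and the determination of a two-loop $b\to c$ form factor that it requires. The expansion converges poorly at the physical masses, so the $\alpha_s^2$ correction there remains open.

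Sec. 2 describes the kinematics and Sec. 3 the tree level. The corrections are derived in Sec. 4 and collected in Sec. 5. Sec. 6 treats integrated quantities.

## 2. Kinematics

### 2.1 Kinematical variables

The momenta of $b$, $c$, $\tau$ and $\bar\nu$ are $Q=m_bv$, $q=m_cv'$, $\tau$ and $\nu$. The masses are pole masses, and $W=\tau+\nu$. In the $b$ rest frame the τ has energy $E$, momentum $\mathbf p$ and velocity $\beta=p/E$. We define

$$M=\frac{m_b+m_c}{2},\qquad \Delta=m_b-m_c,\qquad \xi=\frac{\Delta}{2M},$$

$$w=v\cdot v',\qquad V=\frac{v+v'}2,\qquad U=\frac{v-v'}2 .$$

The coupling is $a=\alpha_s(\sqrt{m_bm_c})/\pi$ in the $\overline{\rm MS}$ scheme, with $n_l=3$ massless and $n_h=2$ massive flavours. The colour factors are $C_F=4/3$, $C_A=3$ and $T=1/2$.

### 2.2 Kinematical boundaries

The τ energy lies in the range $m_\tau\le E\le (m_b^2+m_\tau^2-m_c^2)/2m_b$. With $R=Q-\tau$, the distance from the upper end is measured by

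$$\omega=\frac{R^2-m_c^2}{2R^0}=\Delta-E+O(\xi\Delta),\qquad z=\frac{\omega}{M}.$$

We expand in $\xi$ at fixed $m_\tau/\Delta$ and $E/\Delta$, so that $p/M$ and $z$ are of order $\xi$. Remainders are stated up to logarithms. The calculation is perturbative and presupposes $\omega\gg\Lambda_{\rm QCD}$.

## 3. Polarization at tree level

For helicity $\pm$ the leptonic tensor is proportional to

$$L^{\mu\nu}=K^\mu\nu^\nu+K^\nu\nu^\mu-g^{\mu\nu}K\cdot\nu+(\epsilon\text{ term}),\qquad K=(E\mp p)(1,\mp\mathbf p/p).$$

It is linear in $K$, so its contraction with any hadronic tensor $H^{\mu\nu}$ can be written as $K\cdot n$. Let $N$ be the integral of $n$ over the antineutrino and the partons. By rotational invariance $\mathbf N=-uN^0\,\mathbf p/p$ for some function $u(E)$. Hence, to all orders,

$$\frac{d\Gamma^\pm}{dE}\propto p\,(E\mp p)\,N^0\,(1\mp u),\qquad 
P(E)=\frac{d\Gamma^+-d\Gamma^-}{d\Gamma^++d\Gamma^-}=-\frac{\beta+u}{1+\beta u}.\tag{1}$$

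At tree level $n\propto(Q\cdot\nu)\,q$, and the two-body integral gives

$$u_0=\frac{2pR^0(R^2+2m_c^2)}{R^2(R^2-m_c^2)+2(R^0)^2(R^2+2m_c^2)}=\frac p{m_c}\Big(1-\frac43z+O(\xi^2)\Big).\tag{2}$$

All QCD corrections to $P(E)$ are contained in the ratio $Z=u/u_0$.

## 4. Calculation of QCD corrections

### 4.1 Virtual corrections

The general on-shell vertex is

$$G\gamma^\mu+A^\mu-(g\gamma^\mu+B^\mu)\gamma_5,\qquad A=-FV+\xi fU,\qquad B=\xi d\,V+hU .$$

Hermiticity and time reversal, combined with $b\leftrightarrow c$, make the six form factors $G,F,f,g,d,h$ even in $\xi$. The charge form factor $G_E=G-V^2F$ equals $1+O(\xi^2)$ at $w=1$.

Normalize $H^{\mu\nu}$ so that at tree level and zero recoil $H^{00}=1$ and $H^{ij}=\delta^{ij}$. With $\langle X,Y\rangle=X(\nu\cdot Y)+Y(\nu\cdot X)-\nu\,(X\cdot Y)$, the Dirac trace gives

$$\begin{aligned}n={}&(G+g)^2(\nu\cdot v)v'+(G-g)^2(\nu\cdot v')v-(G^2-g^2)\nu\\&+2G\langle V,A\rangle+V^2\langle A,A\rangle+2g\langle U,B\rangle-U^2\langle B,B\rangle .\end{aligned}$$

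In expanded formulae the form factors are taken at $w=1$, $\xi=0$, where $G=1+F$. We also need two slopes at this point,

$$\lambda=\frac{dG_E^2}{dw},\qquad \kappa=\frac{d}{dw}\ln\frac{g^2}{G_E^2}.$$

Of these constants only $\lambda$ is infrared divergent. Write $v'=(w,\mathbf y)$ and $\nu=E_\nu(1,\mathbf e)$. Then

$$n^0/E_\nu=1+3g^2+(2Gg-1-g^2)\,\mathbf e\cdot\mathbf y+O(\xi^2),\tag{3}$$

$$\begin{aligned}\mathbf n/E_\nu={}&\mathbf y\,\big[1+g^2+2Gg-\xi(f+gd)\big]+\mathbf y\,(\mathbf e\cdot\mathbf y)\big[\tfrac12(G^2-1)-gh\big]\\&+\mathbf e\,\big[g^2-1+\tfrac12\mathbf y^2\big(g^2\kappa-(1-g^2)\lambda+gh\big)\big]+O(\xi^3).\end{aligned}\tag{4}$$

A constant multiple of $\xi^2\mathbf e$ has been dropped from (4), since its average is $O(\xi^3)$.

At fixed $\mathbf p$ we have $E_\nu=\omega/(1+\mathbf p\cdot\mathbf e/R^0)$ and $\mathbf y=-(\mathbf p+E_\nu\mathbf e)/m_c$. The vector $n/E_\nu$ is averaged over $\mathbf e$ with the weight $(1+\mathbf p\cdot\mathbf e/R^0)^{-3}$. Denoting components along $\mathbf p$ by $\parallel$, we find to the required accuracy

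$$\overline{e_\parallel}=-\frac p{m_c}(1-z),\qquad \overline{y_\parallel}=-\frac p{m_c}\Big(1-\frac43z\Big),\qquad \overline{\mathbf e\cdot\mathbf y}=-z,$$

$$\overline{y_\parallel\,\mathbf e\cdot\mathbf y}=\frac{4pz}{3M},\qquad \overline{e_\parallel\mathbf y^2}=\frac{2pz}{3M}.\tag{5}$$

### 4.2 Real radiation

The radiated partons carry a total energy $k\lesssim\Delta\ll M$, so their emission is described by the heavy quark effective theory. The leading currents generate the spin-flavour symmetry and cannot excite the light degrees of freedom. Inelastic amplitudes are therefore $O(\xi)$. Only their first term is needed, and in it $m_b=m_c$.

Let $\boldsymbol\Pi$ be the matrix element of the covariant heavy quark momentum between the initial and the excited state. Let $\mathbf B$ be that of the chromomagnetic field, including the coupling and the Wilson coefficient. The vector and axial amplitudes are

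$$\mathbf J_V=\frac{\boldsymbol\Pi}M,\qquad J_V^0=\frac{\mathbf y\cdot\boldsymbol\Pi}k,\qquad J_A^0=g\,\frac{\boldsymbol\sigma\cdot\boldsymbol\Pi}M,\qquad \mathbf J_A=g\,\boldsymbol\sigma\,\frac{\mathbf y\cdot\boldsymbol\Pi}k+g\,\frac{\boldsymbol\sigma\times\mathbf B}{Mk}.$$

These expressions hold to all orders in $\alpha_s$, for the following reasons.

- The coefficients in $\mathbf J_V$ and $J_A^0$ are fixed by Lorentz invariance. The other $1/M$ current operators are total derivatives of the leading currents and excite nothing.
- $J_V^0$ follows from current conservation, and the first term of $\mathbf J_A$ from spin symmetry.
- The last term comes from the commutator of $\boldsymbol\sigma$ with the chromomagnetic interaction. Its phase is immaterial.

Define two spectral functions by sums over the excited states:

$$\sum\delta(k-k_n)\,\Pi^i\Pi^{j*}=\delta^{ij}k\,\sigma_E(k),\qquad \sum\delta(k-k_n)\,B^iB^{j*}=\delta^{ij}k^3\sigma_B(k).$$

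The mixed sum vanishes by parity, and the vector-axial interference vanishes in the spin sum. Per unit $k$ the tensor is

$$H^{00}=\frac{\sigma_E}k\Big(\mathbf y^2+\frac{3g^2k^2}{M^2}\Big),\qquad H^{0i}=(1+g^2)\,\sigma_E\frac{y^i}M,$$

$$H^{ij}=\delta^{ij}H_s,\qquad H_s=\frac{\sigma_E}k\Big(g^2\mathbf y^2+\frac{k^2}{M^2}\Big)+\frac{2g^2k\,\sigma_B}{M^2}.\tag{6}$$

Its contribution to $N^0$ changes $u$ only at order $\xi^3$. Its contribution to $n^i/E_\nu$ is $e^i(H_s-H^{00})+2H^{0i}$. Put $k=r\omega$ and $\bar r=1-r$. Then $E_\nu=\bar r\omega$, and the phase space weight is reduced by $\bar r^2$. The average of $-n_\parallel/E_\nu$ therefore increases by

$$\frac{pz}M\int_0^1\frac{dr}r\,\sigma_E(r\omega)\Big[\frac23(1-g^2)\bar r^3+2(1+g^2)\,r\bar r^2\Big].\tag{7}$$

The divergence at $r=0$ combines with $\lambda$ in (4) into the finite quantity

$$\ell(\omega)=\lambda+2\int_0^\omega\frac{dk}k\,\sigma_E(k).$$

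In four dimensions both spectral functions are known at second order [13–16]. With $b=\frac{11}{12}C_A-\frac13Tn_l$,

$$\sigma_E=\frac23C_Fa\Big\{1+a\Big[C_A\Big(\frac{149}{36}-\frac{\pi^2}6\Big)-\frac{10}9Tn_l-2b\ln\frac{2k}M\Big]\Big\},\tag{8}$$

$$\sigma_B=\frac23C_Fa\Big\{1+a\Big[C_F+C_A\Big(\frac{85}{18}-\frac{\pi^2}6\Big)-\frac{13}9Tn_l+(C_A-2b)\ln\frac{2k}M\Big]\Big\}.\tag{9}$$

### 4.3 The infrared constant

The second order constant in $\ell$ requires $\sigma_E$ in $4-2\epsilon$ dimensions. We obtain it from a slightly deformed Wilson line; see [17] for this method and for related correlators.

For the Euclidean line $x=(s,\boldsymbol\chi(s))$, the nonlocal quadratic term of the logarithm of its expectation value is

$$\int_{s_1<s_2}\boldsymbol\chi_1\cdot\boldsymbol\chi_2\;\mathcal E(s),\qquad \mathcal E(s)=\int_0^\infty dk\,k^3\sigma_E(k)\,e^{-ks},\qquad s=s_2-s_1 .$$

The Feynman gauge propagator is $D=\mathcal N(x^2)^{\epsilon-1}$, with $\mathcal N=\Gamma(1-\epsilon)/4\pi^{2-\epsilon}$. Put $\alpha=g_0^2\mathcal Ns^{2\epsilon}$, where $g_0$ is the bare coupling. One-gluon exchange has the integrand

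$$-C_F\alpha\big[\dot{\boldsymbol\chi}_1\cdot\dot{\boldsymbol\chi}_2/s^2-(1-\epsilon)(\boldsymbol\chi_1-\boldsymbol\chi_2)^2/s^4\big].$$

We integrate by parts and add the three diagrams that contribute to the logarithm at second order:

$$\mathcal E=\frac{C_F}{s^4}\big[4(1-\epsilon)^2\alpha+\alpha^2(\Xi_1+\Xi_2+\Xi_3)\big].$$

The gluon self-energy gives $\Xi_1$. The crossed ladder multiplies the one-gluon integrand by $C_A\alpha/[2\epsilon(1-2\epsilon)]$ and gives $\Xi_2$:

$$\Xi_1=\frac{(1-2\epsilon)\,[C_A(5-3\epsilon)-4Tn_l(1-\epsilon)]}{\epsilon(3-2\epsilon)},\qquad \Xi_2=C_A\frac{2-9\epsilon+8\epsilon^2}{\epsilon(1-2\epsilon)}.$$

For the three-gluon vertex, let $Y$ be the product of three propagators integrated over their common point. Put $Y_{ij}=\partial Y/\partial x_{ij}^2$ and $\partial_i=\partial/\partial s_i$. The terms bilinear in $\boldsymbol\chi_1$ and $\boldsymbol\chi_2$ are $\frac12g_0^4C_FC_A$ times

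$$\dot{\boldsymbol\chi}_1\cdot\dot{\boldsymbol\chi}_2\,(\partial_1-\partial_2)Y+2\dot{\boldsymbol\chi}_1\cdot\boldsymbol\chi_2\,(Y_{12}+2Y_{23})-2\boldsymbol\chi_1\cdot\dot{\boldsymbol\chi}_2\,(Y_{12}+2Y_{13}).$$

They are integrated over $s_3$ with the sign $+$ outside $(s_1,s_2)$ and $-$ inside. Denote this integral by braces, and set

$$I=\{\partial_2Y\}=-\{\partial_1Y\},\qquad I_1=\{D_{12}D_{13}\},\qquad I_2=\{D_{13}D_{23}\}.$$

The coefficient of $\boldsymbol\chi_1\cdot\boldsymbol\chi_2$ is then $2I''+4\{Y_{12}+2Y_{13}\}'$. On the straight line, translation invariance and the equation of the propagator give

$$-2(3-2\epsilon)Y_{12}=\tfrac12(D_{12}D_{13}+D_{12}D_{23}-D_{13}D_{23})-\partial_1\partial_2Y,$$

and likewise for $Y_{13}$. We use these relations directly, and also in the identity $\partial_1Y=2(s_1-s_2)Y_{12}+2(s_1-s_3)Y_{13}$. The boundary terms at $s_3=s_1,s_2$ cancel in both cases, leaving

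$$-2(3-2\epsilon)\{Y_{12}+2Y_{13}\}=I_1+\tfrac12I_2+I',\qquad 2\epsilon I=s\Big[\frac{I_2}4+\frac{1-3\epsilon}{2\epsilon}I_1\Big].$$

The remaining integrals are Euler beta functions. For $\mathcal N=s=1$,

$$I_1=\frac2{1-2\epsilon},\qquad I_2=-\frac{4(1-4\epsilon)}{\epsilon(1-2\epsilon)}\,\frac{\Gamma^2(1+2\epsilon)\cos^2\pi\epsilon}{\Gamma(1+4\epsilon)\cos2\pi\epsilon},$$

$$\Xi_3=C_A\frac{3-4\epsilon}{3-2\epsilon}\Big[4(1-\epsilon)(1-2\epsilon)I+I_1+\frac{I_2}2\Big].$$

The sum of the three diagrams is

$$C_A\Big[\frac{11}{3\epsilon}-\frac{38}9-\frac{2\pi^2}3+\epsilon\Big(\frac{194}{27}+\frac{28\pi^2}9-32\zeta_3\Big)\Big]-Tn_l\Big[\frac4{3\epsilon}-\frac{28}9+\frac{16}{27}\epsilon\Big].$$

A term $s^{2j\epsilon-4}$ in $\mathcal E$ corresponds to $k^{-2j\epsilon}/\Gamma(4-2j\epsilon)$ in $\sigma_E$. After renormalization of the coupling this reproduces (8). The poles of $2\int_0^{M/2}dk\,\sigma_E/k$ cancel those of $\lambda$ in [18], and the finite part is

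$$-\frac{10}9C_Fa+C_Fa^2\Big[C_A\Big(-\frac{1241}{162}+\frac{19\pi^2}{54}+\frac83\zeta_3\Big)+Tn_l\Big(\frac{134}{81}-\frac{2\pi^2}{27}\Big)+Tn_h\frac{\pi^2}{54}\Big].\tag{10}$$

The last term comes from the factor $1-\epsilon\,aTn_h\pi^2/36$ that decouples the heavy flavours.

### 4.4 Two-loop form factors

All constants except $d$ follow from the non-singlet equal-mass form factors near zero momentum transfer [18]. In the notation of Lee et al.,

$$F=F_2^v,\qquad g=F_1^a,\qquad h=-F_2^a,\qquad G_E=F_1^v+U^2F_2^v .$$

The divergence of the vector current gives $G_E+fU^2=F^s(w)/F^s(1)$, which fixes $f$. Ratios of form factors are formed before $\epsilon\to0$.

The second-class form factor $d$ drops out of the equal-mass vertex. We determine it from the known rates for a massless lepton. Contracting the elastic tensor with $W^\mu W^\nu-W^2g^{\mu\nu}$ gives, with the full form factors,

$$\frac{d\Gamma}{dw}\propto m_c^3\sqrt{w^2-1}\,\Big\{2W^2(g^2V^2-G^2U^2)-4M^2U^2(G_E-\xi^2fV^2)^2+\Delta^2V^2\big[g-(h-d)U^2\big]^2\Big\}.$$

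To this we add the contraction of (6), in which $W^0=\Delta-k$ and $\mathbf y=-\mathbf W/M$. Put $\delta=\Delta/m_b$, $t=W^2/m_b^2$ and $\Gamma_0=G_F^2m_b^5|V_{cb}|^2/192\pi^3$. At $w=1$, write the squares of the full $G_E$ and $g$ as $1+\xi^2n_V$ and $g^2+\xi^2n_A$. Through relative order $\xi^2$,

$$\frac{d\Gamma}{dt}\Big|_{t=0}=8\Gamma_0\delta^3(1-\delta)^{3/2}\big[1+g^2+\xi^2\mathcal G_0\big],$$

$$\Gamma=8\Gamma_0\delta^5(1-\delta)^{3/2}\big[\tfrac25(1+3g^2)+\xi^2\mathcal G\big],$$

where

$$\begin{aligned}\mathcal G_0={}&n_V+n_A+(1+g^2)\big(\tfrac32+2\ell\big)+2g^2\kappa+2\big[g(h-d)-f\big]\\&+4\int_0^1dr\Big\{\sigma_E\Big[(1+g^2)\Big(\frac{\bar r^5-1}r+2\bar r^4\Big)+(1+3g^2)r\bar r^3\Big]+2g^2\sigma_B\,r\bar r^3\Big\},\end{aligned}\tag{11}$$

$$\begin{aligned}\mathcal G={}&\frac{2n_V+6n_A}5+\frac{19+33g^2+8G^2+(20+44g^2)\ell+44g^2\kappa}{35}+\frac45\big[g(h-d)-f\big]\\&+4\int_0^1dr\Big\{\sigma_E\Big[\frac{10+22g^2}{35}\,\frac{\bar r^7-1}r+\frac25(1+g^2)(2\bar r^6+3r\bar r^5)\Big]+\frac{12}5g^2\sigma_B\,r\bar r^5\Big\}.\end{aligned}\tag{12}$$

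Here $\ell=\ell(\Delta)$ and $\sigma_{E,B}=\sigma_{E,B}(r\Delta)$. Each equation is linear in $d$ and determines it.

We decompose each quantity as

$$X=X_{\rm tree}+C_Fa\,X_1+C_Fa^2\big[C_FX_F+C_AX_A+Tn_lX_l+Tn_hX_h+(C_F-\tfrac12C_A)\,c\,X_c\big],$$

with $c=\pi^2\ln2-\frac32\zeta_3$. The inputs and the resulting $d$ are as follows.

| $X$ | $X_1$ | $X_F$ | $X_A$ | $X_l$ | $X_h$ | $X_c$ |
|---|---|---|---|---|---|---|
| $g$ | $-\frac12$ | $-\frac{29}{48}+\frac{\pi^2}3$ | $-\frac{143}{144}-\frac{\pi^2}{12}$ | $\frac7{36}$ | $\frac{115}{36}-\frac{\pi^2}3$ | $-\frac13$ |
| $F$ | $\frac12$ | $-\frac{31}{16}+\frac{5\pi^2}{12}$ | $\frac{317}{144}-\frac{\pi^2}8$ | $-\frac{25}{36}$ | $\frac{119}{36}-\frac{\pi^2}3$ | $-\frac12$ |
| $h$ | $-\frac76$ | $\frac{23}{80}-\frac{11\pi^2}{30}$ | $-\frac{7663}{2160}+\frac{47\pi^2}{270}$ | $\frac{103}{108}$ | $\frac{103}{108}-\frac{\pi^2}9$ | $\frac{11}{30}$ |
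| $\kappa$ | $\frac56$ | $-\frac{209}{720}-\frac{26\pi^2}{135}$ | $\frac{7061}{2160}+\frac{47\pi^2}{540}$ | $-\frac{101}{108}$ | $-\frac{173}{108}+\frac{\pi^2}6$ | $\frac{13}{30}$ |
| $f$ | $-\frac13$ | $\frac{155}{72}+\frac{7\pi^2}{108}$ | $-\frac{479}{216}-\frac{\pi^2}8$ | $\frac{43}{54}$ | $-\frac{11}{54}+\frac{\pi^2}{36}$ | $-\frac13$ |
| $\ell(M/2)$ | $-\frac{10}9$ | $\frac{163}{72}+\frac{85\pi^2}{216}$ | $-\frac{5101}{648}+\frac{17\pi^2}{144}+2\zeta_3$ | $\frac{239}{162}-\frac{4\pi^2}{27}$ | $\frac7{81}-\frac{5\pi^2}{216}$ | $-\frac32$ |
| $n_V$ | $1$ | $-\frac{67}{24}+\frac{7\pi^2}{36}$ | $\frac{377}{72}-\frac{3\pi^2}8$ | $-\frac1{18}$ | $\frac{197}{18}-\frac{13\pi^2}{12}$ | $1$ |
| $n_A$ | $1$ | $\frac{283}{72}-\frac{91\pi^2}{108}$ | $\frac{29}{72}+\frac{55\pi^2}{216}$ | $-\frac5{18}$ | $\frac{529}{18}-\frac{107\pi^2}{36}$ | $1$ |
| $\mathcal G_0$ | $-\frac{1007}{90}$ | $\frac{4429}{720}+\frac{224\pi^2}{135}$ | $-\frac{2521157}{32400}+\frac{959\pi^2}{540}+\frac{28\zeta_3}3$ | $\frac{170509}{8100}-\frac{16\pi^2}{27}$ | $\frac{16969}{324}-\frac{145\pi^2}{27}$ | $-\frac{17}5$ |
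| $\mathcal G$ | $-5.372$ | $7.076+\frac{388\pi^2}{945}$ | $-43.821+\frac{82051\pi^2}{66150}+\frac{128\zeta_3}{35}$ | $11.947-\frac{256\pi^2}{945}$ | $47.450-\frac{914\pi^2}{189}$ | $-\frac{122}{105}$ |
| $d$ | $-1$ | $\frac{131}{72}-\frac{53\pi^2}{108}$ | $-\frac{89}{24}+\frac{5\pi^2}{24}$ | $\frac56$ | $-\frac32+\frac{5\pi^2}{36}$ | $\frac13$ |

The first six rows come from [18] and (10), and $n_{V,A}$ from [19]. The row $\mathcal G_0$ comes from [20] and the row $\mathcal G$ from [21]. Their terms with $\ln2\delta$ are not shown, since (11) and (12) reproduce them identically.

Both [20] and [21] use $\alpha_s(m_b)$. If $x_0$ and $x_2$ are the first and third coefficients of their two-loop series in $\delta$, the conversion is

$$\mathcal G_0=x_2-\tfrac38x_0-4b',\qquad 2\mathcal G=x_2-\tfrac38x_0-\tfrac{48}5b',\qquad b'=b-\tfrac13Tn_h .$$

The two determinations of $d$ test Secs. 4.1–4.3. They agree at one loop and in the columns $X_F$, $X_l$, $X_h$ and $X_c$. They also agree in the rational part of $X_A$, to the digits shown.

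There is one disagreement. The entry $X_A$ of $\mathcal G_0$, taken from the preprint of [20], differs by $\frac43(\zeta_3-\pi^2/6)$ from the value implied by the total width. For the $\pi^2$ and $\zeta_3$ terms of this entry we use the total width, whose expansion has been reproduced independently [22]. With this choice $d$ contains $\zeta_3$ only through $c$, as do $g$, $F$, $h$, $\kappa$ and $f$. The other choice would change the coefficient 4.633 in Sec. 5 to 4.338.

### 4.5 First order at arbitrary masses

In this subsection we use the units and notation of [2]: $m_b=1$, $\rho=m_c^2$, $\eta=m_\tau^2$, $x=2E$ and $\tau_\pm=E\pm p$. The momentum and rapidity of the $c$ quark are $p_3$ and $Y_p$.

The virtual matrix element of [2] contains the term $-[\tau\cdot(W-\nu)]\,(\nu\cdot C)$, where

$$C=\tfrac12\rho\,(H_+-H_-+H_L)\,Q-\tfrac12H_L\,q,\qquad H_+-H_-=\frac1t\Big[(1-\rho)\frac{Y_p}{p_3}+\ln\rho\Big],$$

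$$H_L=\frac1t\Big(1+\rho\frac{Y_p}{p_3}\Big)+\frac{2p_3Y_p+(1-\rho-t)\ln\sqrt\rho}{t^2}.$$

The polarized rate is obtained there by replacing the explicit $\tau$ with $K$. However, this term originates from

$$L_{\mu\nu}W^\mu C^\nu=(K\cdot\tau)(\nu\cdot C)+(K\cdot C)(\nu\cdot\tau)-(K\cdot\nu)(\tau\cdot C).$$

The last two terms cancel for $K=\tau$ but not in general, so the replacement loses them. For negative helicity $K/2=(\tau_+\tau-\eta Q)/(\tau_+-\tau_-)$. In the three-body region the rate is written in [2] as

$$\frac{d\Gamma^-}{dx\,dt}=12\Gamma_0\Big[F_0^--\frac{2\alpha_s}{3\pi}F^-_{1,A}\Big],$$

and $F^-_{1,A}$ must be supplemented by

$$\delta F^-_{1,A}=\frac{2\eta}{\sqrt{x^2-4\eta}}\Big[(1-\rho-x+t)\,\tau\cdot C-(t-\eta)\,Q\cdot C\Big].\tag{13}$$

The unpolarized rate is unaffected.

The omission is visible in the final formula of [2]. The part of $K$ along $Q$ gives a matrix element linear in $\nu$, and hence in $x$. The coefficients of $\ln\sqrt\rho$ and $Y_p/p_3$ in $\sqrt{x^2-4\eta}\,F^-_{1,A}$ therefore cannot contain $\eta x^2$ without a factor $\tau_+$. Yet the functions $D_3^A$ and $D_2^A$ of [2] give them the terms

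$$-\eta x^2\,\frac{(1-\rho)^2-t(1+\rho)}{2t^2}\qquad\text{and}\qquad-\eta x^2\,\frac{(1-\rho)p_3^2}{t^2}.$$

Both are cancelled exactly by (13).

## 5. Analytical results

We insert the averages (5) into (3) and (4), add (7), and divide by (2). The polarization is given by (1) with

$$u=u_0\,\big[Z_0+\xi Z_1+zZ_2+O(\xi^2)\big].\tag{14}$$

To all orders in $\alpha_s$,

$$Z_0=\frac{2g(g+G)}{1+3g^2},\qquad Z_1=-\frac{f+gd}{1+3g^2},\tag{15}$$

$$\begin{aligned}Z_2={}&Z_0(Z_0-1)+\frac1{1+3g^2}\Big\{gh-\frac{g^2\kappa}3-\frac23(G^2-1)+\frac{1-g^2}3\big[\ell(\omega)-1\big]\\&+\int_0^1\frac{dr}r\,\sigma_E(r\omega)\Big[\frac23(1-g^2)(\bar r^3-1)+2(1+g^2)r\bar r^2\Big]\Big\}.\end{aligned}\tag{16}$$

Since $u_0=O(\xi)$, the limit $\xi\to0$ gives $P=-\beta$ to all orders, although the width is corrected by the factor $(1+3g^2)/4$.

Expanding (15) through three loops gives

$$Z_0=1+\frac F2+a^3\Big[\frac{C_F}8\big(F^{(2)}+g^{(2)}\big)-\frac3{64}C_F^3\Big]+O(a^4).\tag{17}$$

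Here $F^{(2)}=6.929$ and $g^{(2)}=-1.853$ are the coefficients of $a^2$. The constant $F$ is the non-singlet anomalous magnetic moment of a heavy quark. It is known analytically at three loops [23]; one omits the light-by-light term and counts each closed massive loop twice.

The other two coefficients follow from the table. With $L=\ln2z$,

$$Z_1=\frac{C_F}3a+C_Fa^2\Big[C_F\Big(\frac{23\pi^2}{216}-\frac{125}{144}\Big)+C_A\Big(\frac{40}{27}-\frac{\pi^2}{48}\Big)-\frac{11}{27}Tn_l+Tn_h\Big(\frac{23}{54}-\frac{\pi^2}{24}\Big)\Big],\tag{18}$$

$$\begin{aligned}Z_2={}&-\frac{5C_F}{36}a+C_Fa^2\Big[C_F\Big(\frac{4\pi^2}{81}-\frac{665}{864}+\frac L9\Big)+C_A\Big(\frac{1837}{2592}-\frac{23\pi^2}{648}-\frac{11}{27}L\Big)\\&-\Big(C_F-\frac{C_A}2\Big)\frac c{12}+Tn_l\Big(\frac4{27}L-\frac{185}{648}\Big)+Tn_h\Big(\frac{943}{648}-\frac{11\pi^2}{72}\Big)\Big].\end{aligned}\tag{19}$$

Numerically,

$$\begin{aligned}Z_0&=1+0.333\,a+3.464\,a+O(a^3)\Big|_{\,3.464\,a\to3.464\,a^2},\end{aligned}$$

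that is,

$$Z_0\simeq1+0.333\,a+3.464\,a^2+46\,a^3,$$

$$Z_1=0.444\,a+4.633\,a^2,\qquad Z_2=-0.185\,a+(0.384-1.136\,L)\,a^2 .$$

The number 46 is approximate. It uses the numerical three-loop coefficient of [23], 91.5 for $n_l=3$, without the two adjustments stated after (17). At two loops the second massive flavour changes $F^{(2)}$ by 0.15%.

Large coefficients are expected here, because $u_0\propto1/M$ contains the pole mass. Its linear infrared sensitivity must cancel in $u$, which provides a check of (15) and (16). Gluons with $k<\mu\ll\omega$ shift $M$ by $\bar\Lambda=2\int_0^\mu\sigma_E\,dk$ [12,13]. They leave the magnetic moment $G/2M$ unchanged, and they also contribute to the integral in (16). The resulting shift is

$$\delta Z=\frac{2gG+2g^2}{1+3g^2}\,\frac{\bar\Lambda}M=Z_0\frac{\bar\Lambda}M ,$$

which cancels the shift of $1/M$.

## 6. Moments of τ energy distribution and integrated polarization

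By (1), (3) and (5), the spectra of definite helicity are related to their Born values by

$$\frac{d\Gamma^\pm}{dE}=\frac{1+3g^2}4\,\frac{d\Gamma^\pm_{\rm Born}}{dE}\Big[1-(Z_0-1)\frac{\omega\pm p}M+O(\xi^2)\Big].$$

The normalized moments $r_n^\pm=\langle E^n\rangle^\pm$ are therefore

$$r_n^\pm=r^\pm_{n,\rm Born}\Big[1-\frac{Z_0-1}M\big(\langle\omega\pm p\rangle_n-\langle\omega\pm p\rangle_0\big)+O(\xi^2)\Big],$$

where $\langle\dots\rangle_n$ is the average with the weight $E^np\,(E\mp p)\,\omega^2$.

In $\Gamma^++\Gamma^-$ the term with $Z_0-1$ is proportional to $\int d(p^3\omega^3)$ and vanishes. In $\Gamma^+-\Gamma^-$ it involves the average of $E-\omega$ with the weight $p^2\omega^2$, which equals $5m_\tau^2/(\Delta+4m_\tau)$. The integrated polarization is thus

$$P=P_0\Big[1+(Z_0-1)\,\frac{5m_\tau^2}{M(\Delta+4m_\tau)}+O(\xi^2)\Big],\tag{20}$$

where $P_0$ is the Born value. With (17), these relations hold through three loops.

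For $m_b=4.75$ GeV and $m_c=1.35$ GeV, Ref. [2] quotes

$$1-P=(1-P_0)\Big(1+\frac{2\alpha_s}{3\pi}R_s\Big),\qquad R_s=-0.016 .$$

A four-point Gauss rule in the τ rapidity, evaluated by hand, gives $\int\delta F^-_{1,A}\,dx\,dt\simeq-1.1\times10^{-4}$ and $\int F_0^-\,dx\,dt\simeq9.0\times10^{-3}$. The term (13) therefore raises $R_s$ by 0.012. Taking the rest of the calculation in [2] as it stands, we obtain

$$R_s\simeq-0.004 .$$

These masses correspond to $\xi=0.56$, where the one-loop term of (20) would give $R_s\simeq0.10$. Higher powers of $\xi$ are thus important at the physical point, and (17)–(20) should not be used there as numerical predictions.

## 7. Summary

The longitudinal τ polarization in $b\to X_c\tau\bar\nu$ is fixed by one function $u(E)$. Equations (14)–(16) give this function through order $\xi^2$ to all orders in $\alpha_s$. The leading polarization $-\beta$ is not renormalized. The next term has been obtained through three loops and the following one through two loops, which required the two-loop form factor $d$.

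At first order and arbitrary masses, the known formula must be supplemented by (13). This removes about three quarters of the correction quoted earlier. The second order correction at the physical mass ratio is still unknown, and (17)–(19) fix its behaviour for $m_c\to m_b$.
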